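\documentclass[12pt]{amsart}

\usepackage{amssymb}
\usepackage{amsmath}
\usepackage{amsthm}
\usepackage[margin=1.025in]{geometry}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]

\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\newtheorem{example}{Example}[section]

\DeclareMathOperator{\supp}{supp}
\newcommand{\ff}{\mathcal{F}}
\newcommand{\eng}{\mathcal{E}}
\newcommand{\cc}{\mathcal{C}}
\newcommand{\adm}{\mathcal{A}^1}

\title{Finite covers and geodesics for Dirichlet and resistance forms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
This note gives an elementary proof of a theorem of Hinz, Kelleher and Teplyaev: the intrinsic metric of a local resistance form on a compact resistance space induces the resistance topology and is geodesic. Earlier proofs rest on an energy bound for distance functions. We replace distance functions by finitely many test functions, obtained from an open cover and shifted into general position. No Rademacher type theorem, truncation formula or weak compactness argument is needed. The same proof yields geodesics for strongly local Dirichlet forms on compact spaces even when the intrinsic metric does not induce the original topology.
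\tableofcontents
\end{abstract}
\maketitle

\section{Introduction}

In this note we are concerned with shortest paths for the intrinsic metrics of Dirichlet and resistance forms. A strongly local regular Dirichlet form $(\eng,\ff)$ on a compact space $X$ assigns an energy measure $\Gamma(f)$ to each continuous function $f$ of finite energy, \cite{FOT94}. If all these measures are absolutely continuous with respect to a measure $m$, the condition $\Gamma(f)\leq m$ plays the role of $|\nabla f|\leq 1$ and leads to the intrinsic metric
\[d_{\Gamma,m}(x,y)=\sup\left\lbrace f(x)-f(y)\ |\ f\in\ff\cap C(X),\ \Gamma(f)\leq m\right\rbrace,\]
see \cite{BM95, Stu94, Stu95} and, for fractal spaces, \cite{Hino14}. Paths do not appear in this definition, so one may ask whether the distance is realized by a path. For local resistance forms in the sense of Kigami \cite{Kig01, Kig12} this was answered by Hinz, Kelleher and Teplyaev, \cite[Theorem 3.1 and Corollary 3.1]{HKT}. If $X$ is compact in the resistance metric and there is a coordinate sequence with respect to $m$, then $d_{\Gamma,m}$ induces the resistance topology and $(X,d_{\Gamma,m})$ is a compact geodesic space. Our aim is a simpler proof of this result, which is restated as Theorem \ref{T:resistance} below.

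The proof in \cite{HKT} compares the two topologies and then invokes a theorem of Stollmann, \cite[Theorem 5.2]{Sto10}, which in turn uses the Rademacher type theorem of Frank, Lenz and Wingert \cite{FLW}. On compact spaces the shortest route known to us is the earlier one of Sturm, \cite[Lemma 3 and Theorem 1]{Stu95}. He finds intermediate points by showing that two balls with disjoint closures give rise to a competitor
\begin{equation}\label{E:cones}
(r-d_{\Gamma,m}(x,\cdot))^+-(s-d_{\Gamma,m}(y,\cdot))^+
\end{equation}
in the supremum above. This idea also underlies \cite{Sto10} and the extensions beyond locally compact spaces in \cite[Theorem 3.10]{AGS15} and \cite[Theorem 3.24]{DS21}. Its analytic core is the fact that distance functions are locally of finite energy and satisfy $\Gamma(d_{\Gamma,m}(x,\cdot))\leq m$, \cite[Lemma 1']{Stu94}. To prove this fact one establishes a truncation formula for the energy measures of maxima and minima, approximates the distance function by means of a countable family of test functions, and carries the bound to the limit by weak compactness and lower semicontinuity.

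We keep the shape of Sturm's function (\ref{E:cones}) but need none of these steps. If an intermediate point fails to exist, then by compactness finitely many test functions already witness the failure, and we build the competitor from them. After the subtraction of small constants, any two of these functions agree only on an $m$-null set. Away from these null sets the competitor is locally zero or, up to sign, one of the given functions, so its energy bound is immediate. Both devices are classical in other contexts. Taking minima over a finite cover is the method of the lattice version of the Stone--Weierstrass theorem, \cite{Stone48}, and avoiding countably many levels is a standard argument of measure theory. We have not seen them used for the present purpose. The resulting proof takes no limits in $\ff$. It also does not use the continuity of $d_{\Gamma,m}$, which is assumed in the results of Sturm and Stollmann.

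In Section \ref{S:Dirichlet} we construct geodesics for Dirichlet forms on compact spaces, and in Section \ref{S:resistance} we deduce the theorem on resistance forms. We quote only the standard facts needed to define energy measures. Their locality on open sets is checked in the appendix. Throughout, $\eng(f):=\eng(f,f)$ and $f^+:=f\vee 0$.

\section{Geodesics for local regular Dirichlet forms}\label{S:Dirichlet}

Let $X$ be a compact metrizable space, $\mu$ a finite Borel measure on $X$ with full support, and $(\eng,\ff)$ a regular symmetric Dirichlet form on $L_2(X,\mu)$. The space $\cc:=\ff\cap C(X)$ is a uniformly dense subalgebra of $C(X)$. By the Markov property it contains the constants and is stable under $\vee$ and $\wedge$. The \emph{energy measure} of $f\in\cc$ is the finite nonnegative Borel measure $\Gamma(f)$ determined by
\begin{equation}\label{E:Gamma}
\int_X\varphi\,d\Gamma(f)=\eng(\varphi f,f)-\frac12\eng(\varphi,f^2),\quad \varphi\in\cc.
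\end{equation}
For these facts see \cite[Sections 1.4 and 3.2]{FOT94}. We assume that the form is \emph{strongly local}, that is, $\eng(f,g)=0$ for all $f,g\in\cc$ such that $f$ is constant near $\supp g$. Substitution into (\ref{E:Gamma}) then shows that for $f,g\in\cc$, $c\in\mathbb{R}$ and open $U\subset X$,
\begin{equation}\label{E:local}
g=\pm f+c\ \text{ on $U$}\quad\Longrightarrow\quad \Gamma(g)=\Gamma(f)\ \text{ on $U$},
\end{equation}
see Lemma \ref{L:local} in the appendix.

Fix a finite Borel measure $m$ that is \emph{energy dominant}, meaning that $\Gamma(f)\ll m$ for every $f\in\cc$. Put $\adm:=\left\lbrace f\in\cc\ |\ \Gamma(f)\leq m\right\rbrace$ and define the \emph{intrinsic metric} $d=d_{\Gamma,m}$ by
\begin{equation}\label{E:metric}
d(x,y):=\sup\left\lbrace f(x)-f(y)\ |\ f\in\adm\right\rbrace\in[0,+\infty].
\end{equation}
This is the definition of \cite{HKT}, because $\ff_{\mathrm{loc}}\cap C(X)=\cc$ for compact $X$. By (\ref{E:local}) the set $\adm$ is stable under $f\mapsto\pm f+c$. The function $d$ is symmetric and satisfies the triangle inequality.

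The following lemma is the main step.

\begin{lemma}\label{L:between}
Let $x,y\in X$ and $r,s\in[0,+\infty)$ satisfy $d(x,y)\leq r+s$. Then there is a point $z\in X$ with $d(x,z)\leq r$ and $d(y,z)\leq s$.
\end{lemma}

\begin{proof}
Suppose not. Then for each $z\in X$ there is some $f\in\adm$ with $f(x)-f(z)>r$ or $f(y)-f(z)>s$. Adding a constant, we can arrange that $f(z)<0$ and that $f(x)>r$ or $f(y)>s$, respectively. By compactness there are $f_1,\dots,f_n\in\adm$ and an index $k$ such that
\begin{equation}\label{E:cover}
X=\bigcup_{i=1}^n\{f_i<0\},\qquad f_i(x)>r\ \text{ for } 1\leq i\leq k,\qquad f_i(y)>s\ \text{ for } k<i\leq n.
\end{equation}
Since both $x$ and $y$ are covered, $1\leq k<n$.

Put $f_0:=0$. For all small $\varepsilon>0$, replacing each $f_i$ by $f_i-i\varepsilon$ preserves (\ref{E:cover}). For fixed $i\neq j$ the sets $\{f_i-f_j=(i-j)\varepsilon\}$, $\varepsilon>0$, are pairwise disjoint, so at most countably many of them have positive $m$-measure. We may therefore assume that
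\[N:=\bigcup_{0\leq i<j\leq n}\{f_i=f_j\}\]
is an $m$-null set. Now consider
\[u:=(f_1\wedge\dots\wedge f_k)^+-(f_{k+1}\wedge\dots\wedge f_n)^+\in\cc.\]
By (\ref{E:cover}), at each point at least one of the two terms vanishes. The first exceeds $r$ at $x$ and the second exceeds $s$ at $y$, so $u(x)>r$ and $u(y)<-s$.

The set $X\setminus N$ splits into finitely many disjoint open sets, on each of which $f_0,\dots,f_n$ stand in a fixed strict order. On such a set $u=\pm f_i$ for a fixed sign and a fixed $i\in\{0,\dots,n\}$, and so $\Gamma(u)=\Gamma(f_i)\leq m$ there by (\ref{E:local}). Also $\Gamma(u)(N)=0$, because $m$ is energy dominant. Hence $u\in\adm$ and $d(x,y)\geq u(x)-u(y)>r+s$, a contradiction.
\end{proof}

The passage from intermediate points to paths is a variant of Menger's lemma, cf. \cite[0.6]{KLP}, with compactness of $X$ in place of completeness of $d$.

\begin{theorem}\label{T:Dirichlet}
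Let $(\eng,\ff)$ be a strongly local regular Dirichlet form on a compact metrizable space $X$, let $m$ be a finite energy dominant measure, and assume that $\adm$ separates the points of $X$.
\begin{enumerate}
\item[(i)] Convergence with respect to $d$ implies convergence in the original topology of $X$.
\item[(ii)] If $x,y\in X$ and $L:=d(x,y)<+\infty$, there is a map $\gamma:[0,L]\to X$ with $\gamma(0)=x$, $\gamma(L)=y$ and $d(\gamma(s),\gamma(t))=|s-t|$ for all $s,t\in[0,L]$. It is continuous in both topologies.
\end{enumerate}
\end{theorem}

\begin{proof}
If $d(x_n,x)\to 0$, then $f(x_n)\to f(x)$ for all $f\in\adm$. These functions are continuous and separate points, so $x$ is the only cluster point of $(x_n)_n$ in the compact space $X$. This proves (i).

In (ii) we may assume $x\neq y$, so that $L>0$. For a partition $T=\{0=t_0<\dots<t_n=L\}$ let $P_T$ be the set of all maps $\gamma:[0,L]\to X$, continuous or not, such that
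\[\gamma(0)=x,\quad \gamma(L)=y\quad\text{and}\quad d(\gamma(s),\gamma(t))\leq|s-t|\ \text{ for all } s,t\in T.\]
Starting from $\gamma(t_0)=x$, Lemma \ref{L:between} successively provides points $\gamma(t_i)$, $0<i<n$, with
\[d(\gamma(t_{i-1}),\gamma(t_i))\leq t_i-t_{i-1}\quad\text{and}\quad d(\gamma(t_i),y)\leq L-t_i.\]
By the triangle inequality $P_T$ is therefore nonempty. It is closed in the compact product space $X^{[0,L]}$, because $d$ is a supremum of continuous functions on $X\times X$. Since $P_{T\cup T'}\subset P_T\cap P_{T'}$, some $\gamma$ belongs to all $P_T$. For $s\leq t$ it satisfies
\[L=d(x,y)\leq s+d(\gamma(s),\gamma(t))+(L-t)\leq L,\]
so $d(\gamma(s),\gamma(t))=t-s$. Continuity in the original topology follows from (i).
\end{proof}

The next example, a variant of the star in \cite[Section 3]{HKT}, is not needed later. It shows that under the hypotheses of Theorem \ref{T:Dirichlet} distance functions need not belong to $\adm$, so that (\ref{E:cones}) need not be a competitor in (\ref{E:metric}).

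\begin{example}
Let $X\subset\mathbb{R}^2$ be the compact union of segments $[p,q_n]$ of Euclidean length $1/n$, $n\geq 1$, which meet only at $p$. Parametrize each of them affinely by $t\in[0,1]$, and let $\mu=m$ equal $2^{-n}dt$ on the $n$-th segment. Put $\eng(f):=\int_X|df/dt|^2\,dm$, with $\ff$ consisting of the functions that are absolutely continuous on each segment and have finite energy. The members of $\ff$ that are constant on all but finitely many segments are dense in both $\ff$ and $C(X)$. The form is regular and strongly local, and $\adm$ consists of the continuous functions that are $1$-Lipschitz in $t$ on each segment. Thus $\adm$ separates points and $d\leq 2$. However, $d(p,q_n)=1$ for all $n$ although $q_n\to p$ in $X$, so $d(p,\cdot)$ is discontinuous.
\end{example}

\section{Geodesic spaces induced by resistance forms}\label{S:resistance}

We now turn to resistance forms, \cite{Kig01, Kig12}. A \emph{resistance form} on a nonempty set $X$ is a nonnegative definite symmetric bilinear form $\eng$ on a vector space $\ff$ of real functions on $X$ with the following properties:
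\begin{enumerate}
\item[(RF1)] the constants belong to $\ff$ and are exactly the functions of zero energy,
\item[(RF2)] the quotient of $\ff$ by the constants is complete in the norm $\eng^{1/2}$,
\item[(RF3)] for distinct $x,y\in X$ some $f\in\ff$ has $f(x)\neq f(y)$,
\item[(RF4)] $d_R(x,y):=\sup\left\lbrace |f(x)-f(y)|^2\ |\ f\in\ff,\ \eng(f)\leq 1\right\rbrace<+\infty$ for all $x,y\in X$,
\item[(RF5)] the map $f\mapsto(0\vee f)\wedge 1$ preserves $\ff$ and does not increase energy.
\end{enumerate}
The function $d_R$ is the \emph{resistance metric}. By its definition,
\begin{equation}\label{E:resistance}
|f(x)-f(y)|^2\leq d_R(x,y)\,\eng(f),\quad f\in\ff,\ x,y\in X.
\end{equation}
If $(X,d_R)$ is compact and $\mu$ is a finite Borel measure with full support, then $(\eng,\ff)$ is a regular Dirichlet form on $L_2(X,\mu)$, \cite[Chapters 6 and 9]{Kig12}, and $\cc=\ff$ by (\ref{E:resistance}). The form is \emph{local} if $\eng(f,g)=0$ for all $f,g\in\ff$ with disjoint supports. Since constants have zero energy, it is then strongly local, and Section \ref{S:Dirichlet} applies. As in \cite{HKT}, a \emph{coordinate sequence} with respect to an energy dominant measure $m$ is a sequence in $\adm$ whose span is dense in $\ff$ for the norm $(\eng(f)+\|f\|_{L_2(X,\mu)}^2)^{1/2}$.

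\begin{theorem}[Hinz, Kelleher and Teplyaev]\label{T:resistance}
Let $(\eng,\ff)$ be a local resistance form on $X$ with $(X,d_R)$ compact, and let $m$ be an energy dominant Radon measure that admits a coordinate sequence. Then $d_{\Gamma,m}$ is a finite metric that induces the same topology as $d_R$. The space $(X,d_{\Gamma,m})$ is compact and geodesic, and in particular it is a complete length space.
\end{theorem}

\begin{proof}
For $x\neq y$ the linear functional $f\mapsto f(x)-f(y)$ on $\ff$ is continuous by (\ref{E:resistance}) and nonzero by (RF3). It cannot vanish on a set with dense span, so $\adm$ separates points. The measure $m$ is finite because $X$ is compact, and Theorem \ref{T:Dirichlet} applies.

Taking $\varphi=1$ in (\ref{E:Gamma}) gives $\eng(f)=\Gamma(f)(X)\leq m(X)$ for $f\in\adm$. By (\ref{E:resistance}),
\[d_{\Gamma,m}(x,y)^2\leq m(X)\,d_R(x,y),\quad x,y\in X.\]
Hence $d_{\Gamma,m}$ is a finite metric, and $d_R$-convergence implies $d_{\Gamma,m}$-convergence. The converse is Theorem \ref{T:Dirichlet} (i). The topologies therefore agree, and $(X,d_{\Gamma,m})$ is compact. By Theorem \ref{T:Dirichlet} (ii), any two points $x,y$ are joined by a path of length $d_{\Gamma,m}(x,y)$.
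\end{proof}

\begin{remark}
The coordinate sequence served only to show that $\adm$ separates points. This weaker condition is also necessary, since otherwise $d_{\Gamma,m}$ is not a metric.
\end{remark}

\section{Appendix}\label{S:App}

The locality of energy measures on open sets is well known, cf. \cite[Section 3.2]{FOT94}. We derive it directly from the definition (\ref{E:Gamma}), in the setting of Section \ref{S:Dirichlet}.

\begin{lemma}\label{L:local}
Let $f,g\in\cc$ and let $U\subset X$ be open. If $g-f$ or $g+f$ is constant on $U$, then $\Gamma(g)$ and $\Gamma(f)$ agree on the Borel subsets of $U$.
\end{lemma}

\begin{proof}
As $\Gamma(-f)=\Gamma(f)$, we may assume $g=f+c$ on $U$. Let $\varphi\in\cc$ have support in $U$. Then $\varphi g=\varphi f+c\varphi$, and both $g-f$ and $g^2-f^2-2cf$ are constant on $U$. Strong locality gives
\[\eng(\varphi g,g)=\eng(\varphi f,f)+c\,\eng(\varphi,f)\quad\text{and}\quad \eng(\varphi,g^2)=\eng(\varphi,f^2)+2c\,\eng(\varphi,f),\]
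so $\int\varphi\,d\Gamma(g)=\int\varphi\,d\Gamma(f)$. Such functions $\varphi$ approximate every nonnegative $\psi\in C_c(U)$ uniformly. Indeed, if $v\in\cc$ and $\sup_X|v-\psi|<\varepsilon$, then $\varphi:=(v-\varepsilon)^+\in\cc$ vanishes wherever $\psi$ does, and $\sup_X|\varphi-\psi|\leq 2\varepsilon$. The two measures thus have the same integrals on $C_c(U)$, and so they agree on $U$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AGS15}
L. Ambrosio, N. Gigli and G. Savar\'e, \emph{Bakry--\'Emery curvature-dimension condition and Riemannian Ricci curvature bounds}, Ann. Probab. \textbf{43} (2015), 339--404.

\bibitem{BM95}
M. Biroli and U. Mosco, \emph{A Saint-Venant type principle for Dirichlet forms on discontinuous media}, Ann. Mat. Pura Appl. \textbf{169} (1995), 125--181.

\bibitem{DS21}
L. Dello Schiavo and K. Suzuki, \emph{Rademacher-type theorems and Sobolev-to-Lipschitz properties for strongly local Dirichlet spaces}, J. Funct. Anal. \textbf{281} (2021), 109234. Numbering as in arXiv:2008.01492.

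\bibitem{FLW}
R. L. Frank, D. Lenz and D. Wingert, \emph{Intrinsic metrics for non-local symmetric Dirichlet forms and applications to spectral theory}, J. Funct. Anal. \textbf{266} (2014), 4765--4808.

\bibitem{FOT94}
M. Fukushima, Y. Oshima and M. Takeda, \emph{Dirichlet Forms and Symmetric Markov Processes}, de Gruyter, Berlin, 1994.

\bibitem{Hino14}
M. Hino, \emph{Geodesic distances and intrinsic distances on some fractal sets}, Publ. Res. Inst. Math. Sci. \textbf{50} (2014), 181--205.

\bibitem{HKT}
M. Hinz, D. J. Kelleher and A. Teplyaev, \emph{Metrics and spectral triples for Dirichlet and resistance forms}, J. Noncommut. Geom. \textbf{9} (2015), 359--390. Numbering as in arXiv:1309.5937.

\bibitem{KLP}
V. Kapovitch, N. Lebedeva and A. Petrunin, \emph{Lectures on Alexandrov spaces with curvature bounded below}, arXiv:2607.12842.

\bibitem{Kig01}
J. Kigami, \emph{Analysis on Fractals}, Cambridge Univ. Press, Cambridge, 2001.

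\bibitem{Kig12}
J. Kigami, \emph{Resistance forms, quasisymmetric maps and heat kernel estimates}, Mem. Amer. Math. Soc. \textbf{216} (2012), no. 1015.

\bibitem{Sto10}
P. Stollmann, \emph{A dual characterization of length spaces with application to Dirichlet metric spaces}, Studia Math. \textbf{198} (2010), 221--233.

\bibitem{Stone48}
M. H. Stone, \emph{The generalized Weierstrass approximation theorem}, Math. Mag. \textbf{21} (1948), 167--184 and 237--254.

\bibitem{Stu94}
K.-T. Sturm, \emph{Analysis on local Dirichlet spaces I. Recurrence, conservativeness and $L^p$-Liouville properties}, J. Reine Angew. Math. \textbf{456} (1994), 173--196.

\bibitem{Stu95}
K.-T. Sturm, \emph{On the geometry defined by Dirichlet forms}, in: Seminar on Stochastic Analysis, Random Fields and Applications, Progr. Probab. \textbf{36}, Birkh\"auser, Basel, 1995, 231--242.

\end{thebibliography}

\end{document}
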